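\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Criterion for Lifting Weighted Blow-ups}
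\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to Z$ be a projective birational morphism of normal varieties of dimension $n\ge 3$ whose exceptional locus maps to a point. Let $Y$ be an $f$-ample Cartier divisor with $\Q$-Cartier image $W$, and suppose that $Y\to W$ is a weighted blow-up of a hyperquotient singularity, with reduced weighted tangent cone. We give necessary and sufficient conditions for $f$ to be a weighted blow-up with one more weight. No $\Q$-factoriality is required, and the singularities need not be isolated. Examples show that Andreatta's lifting theorem does not hold without these conditions.

We also prove lifting theorems in arbitrary codimension. They reduce divisorial contractions of terminal $n$-folds to a point, with nef value greater than $n-3$, to their threefold sections.
\end{abstract}

\maketitle

\section{Introduction}

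We work over $\C$. A \emph{local contraction} is a projective surjection $f:X\to Z$ with connected fibres between normal varieties, considered over the analytic germ of $Z$ at a point $P$.

Weighted blow-ups are the most explicit birational contractions. One writes a germ as $W=V/\Gamma$, with $V\subset\C^N$ and $\Gamma$ a finite diagonal group, and gives weights $\sigma=(a_1,\dots,a_N)$ to the coordinates. If $V$ is a hypersurface, $W$ is a \emph{hyperquotient singularity}. Throughout the paper the weights are required to compute orders of vanishing along the exceptional divisor: the weighted tangent cone $V_0$ of $V$ is reduced and has no component in a coordinate hyperplane. Details are in Section~\ref{s_weighted}.

We ask when such a description passes from an ample divisor to the whole contraction. The set-up is the following.

\begin{itemize}
\item[$(\star)$] $f:X\to Z$ is a local contraction of dimension $n\ge3$ which is an isomorphism over $Z\setminus P$, and $E=f^{-1}(P)_{\rm red}$. The prime divisor $Y\subset X$ is Cartier and $f$-ample, and $W=f(Y)$ is $\Q$-Cartier; we write $f^*W=Y+D$. The map $Y\to W$ is the $\sigma$-blow-up of $W=V/\Gamma\subset\C^N/\Gamma$, with exceptional divisor $E'$.
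\end{itemize}

We say that \emph{$\sigma$ lifts} if the presentation of $W$ extends to a presentation $Z=\tilde V/\Gamma$, with $\tilde V\subset\C^N\times\C_t$ and $\tilde V\cap(t=0)=V$ as schemes, in which $f$ is the $(\sigma,c)$-blow-up for some $c$.

Andreatta \cite[Theorem 1.1]{And} states that the weights lift when $W$ is a hyperquotient singularity, $n\ge4$, $X$ and $Z$ are $\Q$-factorial, $E$ is irreducible and $P$ is an isolated singularity. The case of the weights $(1,a,b,c,\dots,c)$ at a smooth point, for Fano--Mori contractions, is due to Andreatta and Tasin \cite[Lemma 4.1]{AT}. The proof in \cite{And} is modelled on Mori's treatment of weighted complete intersections \cite{Mo75}. Criteria of a different kind, for smooth stacks, are given in \cite{Ar+} and \cite{GK}.

It turns out that $\Q$-factoriality and isolated singularities play no role. What matters are two other conditions.

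\begin{itemize}
\item[(Cov)] \emph{The cover $V\to W$ extends to $Z$}: we have $Z=\tilde V/\Gamma$ for a normal germ $\tilde V$ which contains $V$, equivariantly and compatibly with $W\subset Z$, as the zero scheme of a semi-invariant function $t$.
\item[(Tr)] \emph{$Y$ is transversal to $E$}: we have $D=cE$ for some $c\in\Q$, and $E_{|Y}=E'$.
\end{itemize}

If $E$ is irreducible, (Tr) just says that the scheme $E\cap Y$ is generically reduced. Our main result is the following.

\begin{theorem}\label{main}
In the set-up $(\star)$, let $V\subset\C^n$ be a hypersurface. Then $\sigma$ lifts if and only if {\rm(Cov)} and {\rm(Tr)} hold. The new weight is the number $c$ in {\rm(Tr)}.

Condition {\rm(Cov)} is automatic if $n\ge4$ and $\Gamma$ acts on $V$ freely in codimension two.
\end{theorem}

Neither condition follows from the other, even under the hypotheses of \cite{And}. For (Cov) see Example~\ref{nocover}. When (Tr) fails, a change of weights does not help in general, so \cite[Theorem 1.1]{And} does need an additional hypothesis.

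\begin{theorem}\label{counter}
For every $n\ge4$ there is a contraction as in $(\star)$, with $X$ and $Z$ $\Q$-factorial, $E$ irreducible, and $Z$ and $W=V$ isolated hypersurface singularities, which satisfies {\rm(Cov)} and is not a weighted blow-up of a hyperquotient singularity for any choice of coordinates and weights.
\end{theorem}

In the cases which matter for Mori theory transversality comes for free, and $V$ may have any codimension.

\begin{theorem}\label{general}
In the set-up $(\star)$, with $N$ arbitrary, assume {\rm(Cov)}. Then $\sigma$ lifts in each of the following cases:
\begin{enumerate}
\item $V=\C^{n-1}$;
\item $Y$ is smooth in codimension two, $E'$ is irreducible and $V_0$ is $S_2$;
\item {\rm(Tr)} holds and $V_0$ is normal.
\end{enumerate}
In {\rm(2)} and {\rm(3)} it is enough that $Y$ be $\Q$-Cartier, and Cartier at the generic points of $E'$.
\end{theorem}

By Proposition~\ref{cover}, (Cov) holds when $W$ is smooth. So in $(\star)$ a weighted blow-up of $\C^{n-1}$ lifts for all weights and all $n\ge3$. In Theorems~\ref{main} and~\ref{general} the equations lift too: each equation $g$ of $V$ extends to an equation $g+tg'$ of $\tilde V$ of the same weight.

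\smallskip
The motivation comes from the Minimal Model Program with scaling of an ample Cartier divisor $L$. Contractions with nef value greater than $n-3$ can be cut down to terminal threefolds by members of $|L|$, see \cite{AT}. In \cite[Theorem 1.3]{And} the lifting theorem is applied to them, assuming that the threefold contraction is a weighted blow-up of a hyperquotient singularity. The threefold classification, however, also uses embeddings of codimension two \cite[Theorem 2]{Kaw12}. Case (2) above gives the following statement, which does not rely on that classification.

\begin{theorem}\label{MMP}
Let $X$ be terminal and $\Q$-factorial of dimension $n\ge4$, and let $f:X\to Z$ be the contraction of an extremal ray which sends a prime divisor $E$ to a point $P$. Let $L\equiv_f-cE$ be an $f$-ample Cartier divisor with $-(K_X+(n-3)L)$ $f$-ample. Let $f_3:X_3\to Z_3$ be the restriction of $f$ to the intersection of $n-3$ general members of $|L|$, and $V\to Z_3=V/\Z_m$ the index one cover.

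Then $P\in Z$ is a hyperquotient singularity, and $f_3$ is a $\sigma$-blow-up for some embedding $V\subset\C^N$. For every such embedding, $f$ is the $(\sigma,c,\dots,c)$-blow-up of $Z\subset\C^{N+n-3}/\Z_m$, where the equations of $Z$ extend those of $V$ and have the same weights.
\end{theorem}

To lift $\sigma$ we first give $t$ a very large weight and then lower it. At each critical value we meet a graded deformation of $V_0$, and we have to prove that it is trivial. For hypersurfaces this is Proposition~\ref{rigid}. It is an analogue, for non-normal cones, of Varchenko's theorem that $\mu$-constant deformations of a weighted homogeneous singularity have non-negative weight \cite{Va}. Its proof uses the Lin--Zaidenberg theorem, and difference quotients as in the Lipschitz saturation of Pham and Teissier \cite{PT}.

We do not treat non-reduced tangent cones. We also do not know whether (Cov) and (Tr) suffice for arbitrary non-normal $V_0$ of higher codimension.

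\section{Weighted blow-ups}\label{s_weighted}

Let $\Gamma\subset(\C^*)^N$ be a finite group of order $m$. The toric variety $\C^N/\Gamma$ is given by the positive orthant in a lattice $\mathcal N$, with $\Z^N\subset\mathcal N\subset\Q^N$. Let $\sigma=(a_1,\dots,a_N)\in\mathcal N$ be a primitive vector with positive entries. In \cite{And} one has $\Gamma=\Z_m(b_1,\dots,b_N)$ and $a_i=b_i/m$.

Let $(V,0)\subset\C^N$ be a $\Gamma$-invariant normal germ on which $\Gamma$ acts freely in codimension one, and let $W=V/\Gamma$. Put $\wt x_i=a_i$, and let $J(i)\subset\cO_V$ be the ideal generated by the monomials of weight at least $i$. The ideal $J(>i)$ is defined in the same way, and we use the same notation for other filtrations. The \emph{weighted tangent cone} is
$$V_0=\Spec B\subset\C^N,\qquad B=\bigoplus_{i\ge0}J(i)/J(>i).$$
If the initial forms of equations $g_j$ of $V$ generate the ideal of $V_0$, we call $\{g_j\}$ a \emph{standard basis}. Every equation of $V$ of weight at least $i$ can then be written as $\sum p_jg_j$ with $\wt p_j\ge i-\wt g_j$.

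\begin{definition}\label{wbu}
Assume that $V_0$ is reduced and that no $x_i$ vanishes on a component of $V_0$. The \emph{$\sigma$-blow-up} of $W$ is
$$Y=\Proj\bigoplus_{i\in\N}J(i)^\Gamma\longrightarrow W.$$
It is the proper transform of $W$ under the star subdivision of $\C^N/\Gamma$ at $\sigma$.
\end{definition}

Let $H\subset(\C^*)^N$ be generated by $\Gamma$ and by the one-parameter subgroup in the direction $\sigma$. Let $\hat Y$ be the closure of the set of $(x,u)\in\C^N\times\C^*$ with $(u^{a_1}x_1,\dots,u^{a_N}x_N)\in V$. The Cartier divisor $(u=0)$ in $\hat Y$ is $V_0$. It is reduced and its complement is normal, so $\hat Y$ is normal. The group $H$ acts on $\hat Y$ freely in codimension one, and $Y=(\hat Y\setminus\{x=0\})/H$. This gives the following standard facts. For a semi-invariant meromorphic function $h$ on $V$ we put $\dv_Y h=\frac1m\dv_Y(h^m)$.

\begin{itemize}
\item[(W1)] $Y$ is normal and its exceptional divisor is $E'=(V_0\setminus0)/H$. By purity of the branch locus, $Y$ is singular at the image of any point of $V_0\setminus 0$ with non-trivial stabilizer in $H$.
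\item[(W2)] For $i\ge0$, we have $h\in J(i)$ if and only if $\dv_Yh\ge iE'$. In this case $\dv_Yh-iE'$ meets $E'$ exactly in the zero set of the class $\bar h\in B_i$.
\item[(W3)] Modulo $\Z$, the order of $h$ along a component of $E'$ depends only on the character $\chi$ of $h$. If $\Gamma$ acts on a new variable by $\chi$, then $(\sigma,c)$ lies in the lattice of $\C^{N+1}/\Gamma$ if and only if $c$ is in this residue class.
\end{itemize}

\section{Lifting hyperquotient singularities}

The next result extends Propositions 3.1 and 3.4 of \cite{And} to non-isolated singularities and complete intersections. The use of the index one cover comes from there, and the depth argument is the one behind Schlessinger's rigidity theorem \cite{Schl}.

\begin{proposition}\label{cover}
In the set-up $(\star)$, condition {\rm(Cov)} holds in the following cases:
\begin{itemize}
\item[(a)] $n\ge4$, $V$ is a complete intersection and $\Gamma$ acts on it freely in codimension two;
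\item[(b)] $W$ is smooth.
\end{itemize}
\end{proposition}

\begin{proof}
We first work with complete local rings. The divisor $W$ is Cartier on $Z\setminus P$. Let $Z'\to Z$ be its index one cover \cite[3.6]{Re87}. It is cyclic and \'etale over $Z\setminus P$, the scheme $Z'$ is normal and local, and $W$ pulls back to $W'=(t=0)$ for an eigenfunction $t$.

We use two theorems of Grothendieck. The punctured spectrum of $W'$ is connected, because $Z'$ is normal of dimension at least $3$ \cite[XIII 2.1]{SGA2}. And $V\setminus0$ is simply connected if $V$ is regular of dimension at least $2$, or a complete intersection of dimension at least $3$ \cite[X 3.4]{SGA2}.

In case (b) we get $\Gamma=1$ and $Z'=Z$, so $W$ is Cartier and we take $\tilde V=Z$. In case (a) the punctured spectrum of $W'$ is $(V\setminus0)/\Gamma'$ for a subgroup $\Gamma'$, and $Z'\to Z$ has group $\Gamma/\Gamma'$.

Let $U\subset V\setminus0$ be the locus where $\Gamma$ acts freely. The \'etale map $U\to W'$ extends uniquely, hence equivariantly, to an \'etale map $U_k\to(t^k=0)\subset Z'$. Since $V$ is Cohen--Macaulay and $V\setminus U$ has codimension at least $3$, we have $H^0(U,\cO)=\cO_V$ and $H^1(U,\cO)=0$. By induction $H^1(U_k,\cO)=0$, and the rings $A_k=H^0(U_k,\cO)$ fit in exact sequences
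$$0\to A_{k-1}\xrightarrow{\ t\ }A_k\to\cO_V\to0.$$
So $A=\varprojlim A_k$ is a complete noetherian local ring with a $\Gamma$-action, $t$ is a semi-invariant non-zero-divisor, and $A/tA=\cO_V$. In particular $A$ is normal.

The map $\cO_{Z'}\to A^{\Gamma'}$ is finite, as it is finite modulo $t$, and it is injective by dimension. Modulo $t$ it is an isomorphism at the generic point of $W'$, so it is birational by Nakayama's lemma. Since $Z'$ is normal it is an isomorphism. Hence $A^\Gamma=\cO_Z$.

It remains to make the cover convergent. Semi-invariant lifts of the $x_i$ to $A$, together with $t$, give a formal embedding of $Z$ in $\C^{N+1}/\Gamma$. It extends the embedding of $W$, and $t^m$ restricts to an equation of $mW$. By Artin approximation \cite{Artin} there is a convergent embedding with these two properties. Let $\tilde V\subset\C^{N+1}$ be the reduced preimage of $Z$. The zero set of $t$ on $\tilde V$ is $V$, so every component of $\tilde V$ contains $V$. At the generic point of $V$ the map $\tilde V\to Z$ is \'etale. Hence $\tilde V$ is irreducible and $t$ is a uniformizer there. As $V$ is normal, Hironaka's lemma \cite[III.9.12]{Ha} shows that $\tilde V$ is normal and that $(t=0)=V$.
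\end{proof}

Some assumption on the action is necessary.

\begin{example}\label{nocover}
Let $X$ be the ordinary blow-up of $Z=\C^n$ at $0$, with $n\ge3$, and let $Y$ be the proper transform of
$$W=(y_1y_2=y_3^2)\cong\C^{n-1}/\Z_2(1,1,0,\dots,0).$$
Then $Y\to W$ is the $\frac12(1,1,2,\dots,2)$-blow-up, and (Tr) holds with $c=2$. A cover as in (Cov) would be \'etale in codimension one, since it is so along $V$. A smooth germ has no such double cover.
\end{example}

\section{Deformations of weighted cones}

In this section we prove the following statement.

\begin{proposition}\label{rigid}
Let $B=\C[x_1,\dots,x_N]/(g_0)$ be reduced and graded, with $N\ge3$ and $\deg x_i=a_i>0$, and let $\bar B$ be its normalization. Let $C\subset B$ be a graded subalgebra which contains a power of each $x_i$ and has the same total ring of fractions as $B$. Let $\tau$ be a variable of degree $b>0$. Assume that $a_i<b$ whenever $g_0$ contains no pure power of $x_i$.

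Let $\cB$ be a graded ring with $C[\tau]\subset\cB\subset\bar B[\tau]$, such that setting $\tau=0$ induces an isomorphism $\cB/\tau\cB\cong B$. Then $\cB=B[\tau]$.
\end{proposition}

We need three lemmas on plane curves. In all of them $2\le p<q$ are coprime integers. We will often use the following form of Hurwitz's theorem, which is the persistence of an isolated zero of a map $\C^2\to\C^2$.

\begin{itemize}
\item[(H)] If two non-constant holomorphic germs $(\C,0)\to\C^2$ have the same centre and parametrize different branches, then any small perturbations of them meet, at parameter values close to $0$.
\end{itemize}

\begin{lemma}\label{LZ}
Let $\phi=(\phi_1,\phi_2):\C\to\C^2$ be polynomial, of degrees $kp$ and $kq$ with $k\ge1$. Assume that the image has only one branch at each point. Then
$$\phi=\bigl(Q^p+\alpha,\ \lambda Q^q+R(Q^p)\bigr),$$
where $\alpha\in\C$, $\lambda\in\C^*$, and $Q,R$ are polynomials with $\deg Q=k$ and $\deg R<q/p$.
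\end{lemma}

\begin{proof}
Write $\phi=\psi\circ Q$, where $\psi:\C\to\C^2$ is the normalization of the image. It is injective and has degrees $lp$ and $lq$ for some integer $l$. By the theorems of Abhyankar--Moh--Suzuki \cite{AM,Su} and Lin--Zaidenberg \cite{LZ}, after a reparametrization there is an automorphism $(F_1,F_2)$ of $\C^2$ which takes $\psi$ to $y\mapsto(y^{p'},y^{q'})$, with $p',q'$ coprime and positive.

A component of a plane automorphism either is linear in one variable alone, or has as Newton polygon a triangle with vertices $(0,0)$, $(i,0)$, $(0,j)$, where one of $i,j$ divides the other; see \cite[Chapters 5 and 10]{vdE}. So the leading form of each $F_i$ for the weights $(p,q)$ is a multiple of a power of one variable. The two variables are different because $\gcd(p',q')=1$. The Jacobian of the two leading forms is then non-zero, hence constant, and both exponents are $1$. Up to order, $F_1$ is therefore affine in the first variable, and $F_2$ is a multiple of the second variable plus a polynomial of degree less than $q/p$ in the first. Finally $(p',q')=(lp,lq)$ gives $l=1$.
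\end{proof}

\begin{lemma}\label{disc}
Let $\phi(s,\eps)\in\C^2$ be holomorphic near $(0,0)$. Assume that $\phi(\cdot,\eps)$ is an injective immersion on a fixed disc for all small $\eps\neq0$. Then the orders at $s=0$ of $\phi_1(s,0)$ and $\phi_2(s,0)$ cannot be $kp$ and $kq$ with $k\ge1$.
\end{lemma}

\begin{proof}
Take a counterexample with $k$ minimal. Put $k_1=kp$, $k_2=kq$ and $\phi_i=\sum_jc_{ij}(\eps)s^j$. By the implicit function theorem we can translate $s$ so that $c_{1,k_1-1}=0$. We subtract $c_{1,0}$ from $\phi_1$. Then we subtract from $\phi_2$ a sum $\sum_{lp<q}r_l(\eps)\phi_1^l$ so that $c_{2,lk_1}=0$ for $0\le l<q/p$. The linear system for the $r_l$ is triangular and invertible at $\eps=0$, and its solution has $r_l(0)=0$. These changes preserve the hypotheses.

Since $\phi(\cdot,\eps)$ is an immersion at $0$, some $c_{ij}$ with $j<k_i$ is non-zero. Let $\gamma>0$ be the minimum of $\ord c_{ij}/(k_i-j)$ over these coefficients. After substituting a power for $\eps$, it is an integer. The functions
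$$\Phi_i(s,\eps)=\eps^{-\gamma k_i}\phi_i(\eps^\gamma s,\eps)$$
are holomorphic near $\C\times\{0\}$. The $\Phi_i(s,0)$ are polynomials of degree $k_i$, not both monomials. By (H) their image has one branch at each point, so they have the form given in Lemma~\ref{LZ}.

If $Q$ had a root of multiplicity less than $k$, the map $(\Phi_1-\alpha,\Phi_2-R(\Phi_1-\alpha))$ near that root would contradict the minimality of $k$. So $Q$ is a multiple of $(s-s_0)^k$. Our three normalizations give $s_0=0$, $\alpha=0$ and $R=0$. Then both $\Phi_i(s,0)$ are monomials, a contradiction.
\end{proof}

\begin{lemma}\label{curve}
Let $\Lambda$ be a smooth connected affine curve. Let $x_1,x_2\in\cO(\Lambda)$ have poles of orders $k_\nu p$ and $k_\nu q$, with $k_\nu\ge1$, at each end $\nu$ of $\Lambda$. Let
$$\phi_i=x_i+\sum_{j\ge1}\psi_{ij}\tau^j\in\cO(\Lambda)[\tau]\qquad(i=1,2),$$
where each $\psi_{ij}/x_i$ tends to $0$ at every end. Assume that there is a finite set $S\subset\Lambda$ with the following property: for all $\tau\in\C$ and $y\notin S$, the map $\phi(\cdot,\tau)$ is an immersion at $y$, and no other point has the same image as $y$. Then all the $\psi_{1j}$ are constant.
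\end{lemma}

\begin{proof}
For $0\ne\psi\in\cO(\Lambda)$ put $\delta(\psi)=\max_\nu(-\ord_\nu\psi)/k_\nu$. This number is non-negative, and it is zero only for constants. Write $(p_1,p_2)=(p,q)$ and
$$\gamma=\max_{\psi_{ij}\ne0}\ \frac{j}{p_i-\delta(\psi_{ij})},$$
with $\gamma=0$ if all $\psi_{ij}$ vanish. Hypotheses and conclusion are unchanged if we subtract a multiple of $\tau^j$ from $\phi_1$, or a multiple of $\tau^j\phi_1^l$ from $\phi_2$, where $j\ge1$ and $0\le l<q/p$. The possible values of $\gamma$ have bounded denominators, so we may assume that $\gamma$ is minimal under such changes. We suppose $\gamma>0$ and derive a contradiction.

\smallskip
\emph{The limit curves.} At the end $\nu$ choose a coordinate $\zeta$ with $x_1=\zeta^{k_\nu p}$. For a sufficiently divisible $M$ set
$$\tau=\eps^{-M},\qquad\zeta=\eps^{-M\gamma/k_\nu}s,\qquad\Phi_i=\eps^{M\gamma p_i}\phi_i.$$
A term $\zeta^{k_\nu d}\tau^j$ of $\phi_i$ gives the term $\eps^{M(\gamma(p_i-d)-j)}s^{k_\nu d}$ of $\Phi_i$. The exponent of $\eps$ is non-negative. For $j\ge1$ it is zero exactly when $d=\delta(\psi_{ij})$ and $\psi_{ij}$ attains the maximum $\gamma$. So on each end $\Phi$ is holomorphic in $(s,\eps)$ near $\C^*\times\{0\}$. Its value at $\eps=0$ is a polynomial map $\phi^\nu(s)$ of degrees $k_\nu p$ and $k_\nu q$.

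The constant terms of $\phi^\nu$ come from constant $\psi_{ij}$, which we remove. Thus $\phi^\nu(0)=0$ for all $\nu$. Let $\beta(\nu,s)$ be the branch parametrized by the germ of $\phi^\nu$ at $s$. We claim:
\begin{itemize}
\item[(i)] if $s,s'\ne0$ and $\phi^\nu(s)=\phi^{\nu'}(s')$, then $\beta(\nu,s)=\beta(\nu',s')$;
\item[(ii)] if $s_0\neq0$ and $\phi^\nu(s_0)=0$, then $\beta(\nu,s_0)=\beta(\nu',0)$ for some $\nu'$.
\end{itemize}

Claim (i) follows from (H). Suppose that (ii) fails. The germ at $(s_0,0)$ of the map $(s,\eps)\mapsto(\Phi,\eps)$ on the end $\nu$ is finite. Its image is a hypersurface $(F=0)$ in a neighbourhood $\mathcal U$ of $0\in\C^3$, and we may assume that all its points come from $|s-s_0|<|s_0|/2$. For every $\nu'$ the function $F(\phi^{\nu'}(s),0)$ has an isolated zero at $s=0$.

Let $\Omega\subset\Lambda$ be the compact region obtained by removing $\{|s|>r\}$ from all the ends. Take first $r<|s_0|/2$ small and then $\eps\neq0$ small. By the maximum principle $(\Phi,\eps)$ maps $\Omega$ into $\mathcal U$. The function $F(\Phi,\eps)$ has positive winding number along each boundary circle, so it vanishes at a point of $\Omega$. This point has the same image under $\phi(\cdot,\tau)$ as a point outside $\Omega\cup S$. This is excluded by hypothesis, and (ii) is proved.

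\smallskip
\emph{Their shape.} Suppose that the image of $\phi^\nu$ has two branches at some point. By (i) they are $\beta(\nu,0)$ and $\beta(\nu,s_0)$ with $s_0\ne0$. Take $\nu'$ as in (ii). Then $\phi^{\nu'}$ has the same image as $\phi^\nu$, so $\beta(\nu,0)=\beta(\nu',s')$ for some $s'$, and $s'\neq0$. This contradicts (i) for $s_0$ and $s'$.

So Lemma~\ref{LZ} applies to $\phi^\nu$. Lemma~\ref{disc}, applied to $(\Phi_1-\alpha,\Phi_2-R(\Phi_1-\alpha))$, shows that $Q$ has no root in $\C^*$. Therefore
$$\phi^\nu=\bigl(y^p,\ \lambda_\nu y^q+R_\nu(y^p)\bigr),\qquad y=s^{k_\nu}.$$
Suppose $R_\nu\ne R_{\nu'}$. The two image curves are then different, because $R_\nu$ is the average of the second coordinate over the fibres of the first. Choose a $p$-th root of unity $\omega$ with $\lambda_\nu\ne\lambda_{\nu'}\omega^q$. The polynomial
$$(\lambda_\nu-\lambda_{\nu'}\omega^q)y^q+(R_\nu-R_{\nu'})(y^p)$$
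has at least two terms, so it has a root $y\ne0$. This contradicts (i). Hence all the $R_\nu$ are equal to one polynomial $R=\sum r_lz^l$.

If $r_l\neq0$, the corresponding term of $\phi^\nu$ comes from $\psi_{2j}$ with $j=\gamma(q-lp)$, so this number is a positive integer. Subtract $\sum r_l\tau^{\gamma(q-lp)}\phi_1^l$ from $\phi_2$. This replaces $\Phi_2$ by $\Phi_2-R(\Phi_1)$, and the limits become monomial on every end. So $\gamma$ decreases, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
Put $V_0=\Spec B$, $\bar V_0=\Spec\bar B$ and $\cV=\Spec\cB$. Choose homogeneous lifts
$$\phi_i=x_i+\sum_{j\ge1}\psi_{ij}\tau^j\in\cB,\qquad \psi_{ij}\in\bar B_{a_i-jb}.$$
Together with $\tau$ they generate $\cB$. If $a_i<b$ then $\phi_i=x_i$. So if $x_i\notin\cB$, then $g_0$ contains a pure power of $x_i$. Since $\bar B$ is finite and birational over $C$, there is a non-zero-divisor $h\in C$ with $h\bar B\subset C$. The finite map $\bar V_0\times\C\to\cV$ is an isomorphism over $\{h\ne0\}$.

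Say that $x_i$ is \emph{good at $y\in V_0$} if, near all the points of $\bar V_0\times\C$ over $(y,0)$, it is the pull-back of one holomorphic germ on $\cV$ at $(y,0)$. If $x_i(y)\ne0$ then $x_i$ is good at $y$: a power of $x_i$ lies in $\cB$, and we take its holomorphic root with value $x_i(y)$.

\smallskip
\emph{Step 1. At a general point $y$ of a prime divisor $\Sigma\subset V_0$, at most one $x_i$ is not good.}

Suppose that $x_1$ and $x_2$ are not good at $y$. Let $a_1/a_2=p/q\le1$ in lowest terms. Both variables vanish on $\Sigma$, so $\Sigma$ is the linear space $\{x_1=x_2=0\}$. Hence $g_0$ contains no pure power of $x_3,\dots,x_N$, and $\phi_i=x_i$ for $i\ge3$. On the other hand $g_0$ contains pure powers of $x_1$ and of $x_2$.

Let $\Lambda$ be a general fibre of $(x_3,\dots,x_N):\bar V_0\to\C^{N-2}$. It is a smooth affine curve, possibly disconnected. At each end, $|x_1|^{1/a_1}$ and $|x_2|^{1/a_2}$ tend to infinity at the same rate, and an element of $\bar B_d$ is $O(|x_1|^{d/a_1})$. So $\psi_{ij}/x_i\to0$ for $i=1,2$. The finite set $S=\Lambda\cap(h=0)$ has the property required in Lemma~\ref{curve}. If $p\ge2$, that lemma shows that the $\psi_{1j}$ are locally constant on $\Lambda$.

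The same holds if $p=1$. Indeed, where $x_1x_2\ne0$ all the variables are good, so $\phi_1$ is locally a holomorphic function of $(x,\tau)$. Thus $\psi_{1j}\in B[1/x_1x_2]$, and $\psi_{1j}$ is a sum of monomials $x_1^kx_2^l\,\mu(x_3,\dots,x_N)$ with $k,l\in\Z$ and $ka_1+la_2<a_1$. As $a_2$ is a multiple of $a_1$, we get $ka_1+la_2\le0$. So $\psi_{1j}$ is bounded on $\Lambda$, hence locally constant.

Let $y'\neq y''$ be points of $\Lambda$ over $\Sigma$. By (H), for small $\tau$ the map $(\phi_1,\phi_2)$ identifies a point near $y'$ with a point near $y''$. Both lie in $S$, so they are $y'$ and $y''$. Hence $\psi_{1j}(y')=\psi_{1j}(y'')$. It follows that near all the points over $(y,0)$ the difference $\phi_1-x_1$ is one and the same holomorphic function of $x_3,\dots,x_N,\tau$. So $x_1$ is good at $y$, a contradiction.

\smallskip
\emph{Step 2. Every $x_i$ lies in $\cB$.}

Suppose $x_1\notin\cB$. Choose its lift $\phi_1=x_1+\psi\tau^k+\cdots$, with $\psi\neq0$, so that $k$ is maximal; note that $k\le a_1/b$. Then $\psi\notin B$, since otherwise we could subtract $\tau^k$ times a lift of $\psi$.

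The polynomial $g_0$ is monic in $x_1$, up to a scalar. Let $T$ be the normalization of $\Spec\C[x_2,\dots,x_N]$ in its splitting field. The roots give finite maps $\xi_1,\dots,\xi_l:T\to\bar V_0$. Fix $\alpha\ne\beta$, and write $\Delta F=F\circ\xi_\alpha-F\circ\xi_\beta$. We claim that $\Delta\psi/\Delta x_1$ is regular on $T$.

It is enough to check this at a general point $\vartheta$ of a component $\Theta$ of $(\Delta x_1=0)$. The points $\xi_\alpha(\vartheta)$ and $\xi_\beta(\vartheta)$ lie over the same point $y\in V_0$, which is general on a prime divisor.

Assume first that $x_1$ is good at $y$. Then $\phi_1-x_1$ is a holomorphic germ on $\cV$. A germ on $\cV$ which vanishes on the reduced divisor $(\tau=0)$ is divisible by $\tau$. Dividing $k$ times, we see that $\psi$ is a holomorphic function of $x_1,\dots,x_N$ near $y$. Since $\Delta x_i=0$ for $i\ge2$, the function $\Delta x_1$ divides $\Delta\psi$.

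Otherwise $x_2,\dots,x_N$ are good at $y$ by Step 1. Then $(\phi_1,x_2,\dots,x_N,\tau)$ embeds the germ of $\cV$ at $(y,0)$, because it does so modulo $\tau$. Let $(\vartheta',\tau)$ be a zero of $\Delta\phi_1$ near $(\vartheta,0)$. The points $(\xi_\alpha(\vartheta'),\tau)$ and $(\xi_\beta(\vartheta'),\tau)$ have the same image in $\cV$. So either they coincide, and $\Delta x_1(\vartheta')=0$, or $h(\xi_\alpha(\vartheta'))=0$. As $\vartheta$ is general, in both cases $\vartheta'\in\Theta$. Hence near $(\vartheta,0)$ the function $\Delta\phi_1$ is a unit times a power of a local equation of $\Theta$. Its restriction to $\tau=0$ is $\Delta x_1$, so $\Delta\phi_1/\Delta x_1$ is holomorphic. The coefficient of $\tau^k$ in it is $\Delta\psi/\Delta x_1$. This proves the claim.

As $(\alpha,\beta)$ varies, the elementary symmetric functions of the quotients $\Delta\psi/\Delta x_1$ are polynomials in $x_2,\dots,x_N$. They are homogeneous of negative degree, so they vanish. Thus $\psi\circ\xi_\alpha$ does not depend on $\alpha$, and $\psi\in\C[x_2,\dots,x_N]\subset B$. This is a contradiction.

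So we may take $\phi_i=x_i$ for all $i$, and $\cB=B[\tau]$.
\end{proof}

\section{Lifting weighted blow-ups}

We now prove Theorems~\ref{main}, \ref{counter} and~\ref{general}. Note that $-D$ is $f$-ample, so the support of $D$ is $E$.

The conditions in Theorem~\ref{main} are necessary, for any $N$. Indeed, suppose that $\sigma$ lifts. Then (Cov) holds by definition. By (W2), $t$ has order $c$ along each component of $E$, so $D=cE$. Moreover $\dv_Xx_1\ge a_1E$, while $x_1$ has order exactly $a_1$ along each component of $E'$. This gives $E_{|Y}\le E'$. Equality holds because $X$ is smooth at the generic points of $E'$, where the Cartier divisor $Y$ is smooth. The last sentence of Theorem~\ref{main} is Proposition~\ref{cover}.

From now on we assume (Cov) and one of the following: case (1), (2) or (3) of Theorem~\ref{general}, or
\begin{itemize}
\item[(4)] (Tr) holds and $V$ is a hypersurface.
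\end{itemize}
In all four cases $D_{|Y}=cE'$ for a rational number $c>0$; in (1) and (2) this is because $E'$ is irreducible.

Let $A=\cO_{\tilde V}$ and let $\chi$ be the character of $t$. The group $\Gamma$ acts freely in codimension one on $\tilde V$, since it does so on $V$, and $\dv_Xt=Y+D$. Let $\tilde X$ be the normalization of $X$ in the fraction field of $A$, and $\tilde D$ the pull-back of $D$. Each component of $\tilde D$ gives a valuation $v$, which we normalize by $v(t)=c$. Put
$$\fa(i)=\{h\in A:\ v(h)\ge i\ \text{ for all these }v\}.$$
Since $-\tilde D$ is ample, the Rees algebra of this filtration is finitely generated, and
\begin{equation}\label{proj}
X=\Proj\bigoplus_{i\in\N}\fa(i)^\Gamma.
\end{equation}
A semi-invariant $h$ lies in $\fa(i)$ if and only if $\dv_Xh\ge\frac icD$. By (W2), restriction to $V$ maps $\fa(i)$ into $J(i)$. We obtain a graded homomorphism
$$\rho:\gr_\fa A\longrightarrow B,$$
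and we call its image $C$. Let $B_{(e)}\subset B$ be the space of elements of degree $ec$ and character $\chi^e$.

\begin{lemma}\label{image}
\begin{itemize}
\item[(a)] For $e\gg0$ the space $B_{(e)}$ is contained in $C$ and has no common zero on $V_0\setminus0$. In particular $C$ contains a power of each $x_i$.
\item[(b)] If $V_0$ contains the $x_i$-axis, then $c/a_i\in\N$.
\item[(c)] The kernel of $\rho$ lies in the radical of the ideal generated by the class of $t$.
\item[(d)] If {\rm(Tr)} holds, $C$ and $B$ have the same total ring of fractions.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Multiplication by $t^e$ identifies $H^0(X,eY)$ with the $\chi^e$-part of $\fa(ec)$. If $y$ is a local equation of $Y$, then $t/y$ restricts to a semi-invariant on $V$ whose divisor on $Y$ is locally $cE'$. So by (W2) the space $H^0(Y,eY_{|Y})$ is identified with the $\chi^e$-part of $J(ec)$, compatibly with restriction. For $e\gg0$ the restriction map is surjective, by Serre vanishing, and $eY$ is free. This gives the first assertion. A sufficiently divisible power of $x_i$ lies in some $B_{(e)}$ with $e\gg 0$.

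(b) By (a), for all $e\gg0$ some element of degree $ec$ does not vanish on the axis. So $ec/a_i\in\N$ for two consecutive values of $e$.

(c) Let $h\in\fa(i)$ be semi-invariant, with $i>0$ and $h_{|V}\in J(>i)$. For $k$ sufficiently divisible, $h^k$ is invariant, $ki=ec$ with $m\mid e$, and $h^k_{|V}\in J((e+m)c)$. By the surjectivity in (a), some $h'\in\fa((e+m)c)$ has the same restriction as $h^k$. Then $h^k-h'\in tA\cap\fa(ec)=t\,\fa(ec-c)$.

(d) Let $\cF$ be the reflexive rank one sheaf on $X$ formed by the semi-invariants $h$ with the character of $x_i$ and with $\dv_Xh\ge a_iE$. At a generic point $\eta$ of $E'$ both $X$ and $E$ are smooth. The divisor of a semi-invariant has integral coefficients outside $E$. So a generator of $\cF$ at $\eta$ has divisor $\alpha E$, with $a_i\le\alpha<a_i+1$. By (Tr) its restriction has order $\alpha$ at $\eta\in Y$, and (W3) gives $\alpha=a_i$.

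For $e$ large and divisible $\cF(eY)$ is globally generated. A general section, multiplied by $t^e$, is an element $h\in\fa(a_i+ec)$ whose class $\bar h\in C$ vanishes on no component of $V_0$. For $k$ sufficiently divisible, $x_i\bar h^{k-1}$ lies in some $B_{(e')}\subset C$. So $x_i$ is a fraction of elements of $C$.
\end{proof}

Fix a finite list of triples $(h_j,F_j,d_j)$. Here $h_j\in\fa(d_j)$, the series $F_j\in\C\{x\}$ has weight at least $d_j$, and $h_j$ and $F_j$ have the same restriction to $V$. We include a set of generators $h_j\in\fa(d_j)$ of the Rees algebra of $\fa$. We also include the triples $(0,g,\wt g)$ for $g$ in a standard basis of $V$.

Let $z=(z_1,\dots,z_N)$ be semi-invariant lifts of the $x_i$ to $A$, and let $b\ge c$ be rational. Give $z_i$ the weight $a_i$ and $t$ the weight $b$. Let $I(i)=I_{z,b}(i)\subset A$ be generated by the monomials in $z,t$ of weight at least $i$. We call $(z,b)$ \emph{admissible} if
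\begin{equation}\label{adm}
h_j-F_j(z)\in t\,I(d_j-b)\qquad\text{for all }j.
\end{equation}
If $b\ge\max d_j$, every $z$ is admissible.

If $(z,b)$ is admissible, the left side of \eqref{adm} is a combination of finitely many monomials $z^\alpha t^k$ with $k\ge1$ and $b\ge(d_j-\wt z^\alpha)/k$. So we can lower $b$ until it equals $c$ or one of these fractions. Only finitely many numbers of the form $(d_j-\wt z^\alpha)/k$ exceed $c$. Hence there is an admissible pair with $b$ minimal. We fix one, and put $\cB=\gr_IA$. Let $\tau\in\cB_b$ be the class of $t$.

\begin{lemma}\label{flat}
We have $\fa(i)\subset I(i)$ and $tA\cap I(i)=t\,I(i-b)$ for all $i$. The element $\tau$ is a non-zero-divisor, $\cB/\tau\cB=B$, and $\cB$ is reduced. If $b>c$, the natural map $\gr_\fa A\to\cB$ factors through a homomorphism $C\to\cB$ which lifts the inclusion $C\subset B$.
\end{lemma}

\begin{proof}
The first inclusion holds on generators by \eqref{adm}. Let $th=F(z,t)$, where the series $F$ has weight at least $i$. Then $F(x,0)$ is an equation of $V$, so $F(x,0)=\sum p_jg_j$ with $g_j$ in the standard basis and $\wt p_j\ge i-\wt g_j$. By \eqref{adm} we get $F(z,0)\in t\,I(i-b)$. The same holds for $F(z,t)-F(z,0)$. This proves the equality, and the assertions on $\tau$ follow. As $B$ is reduced, a nilpotent element of $\cB$ is divisible by every power of $\tau$, so it is zero.

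If $b>c$, the class of $t$ in $\gr_\fa A$ maps to zero in $\cB$. Since $\cB$ is reduced, so does $\ker\rho$, by Lemma~\ref{image}(c).
\end{proof}

\begin{lemma}\label{section}
If $b>c$, the surjection $\cB\to B$ has a section which is a graded, $\Gamma$-equivariant homomorphism of $C$-algebras.
\end{lemma}

\begin{proof}
\emph{Case} (1). Sending $x_i$ to the class of $z_i$ identifies $\cB$ with the polynomial ring $B[\tau]$. By Lemma~\ref{image}(a) and (b), the monomial $x_i^{ec/a_i}$ lies in $B_{(e)}\subset C$ for $e\gg0$. Let $G_e\in B[\tau]$ be its image. The fraction $G=G_{e+1}/G_e$ satisfies $G^e=G_e$, so it is a polynomial. It has degree $c<b$, so it does not involve $\tau$, and neither does $G_e$. The ring $C$ is integral over the subring generated by these monomials, and $B$ is integrally closed in $B[\tau]$. So $C$ maps into $B$, as required.

\emph{Case} (2). For $e_0$ large and divisible, $C_0=\bigoplus_{k\ge0}B_{(ke_0)}$ is contained in $C$. It is the ring of invariants of a finite subgroup of $H$. By (W1) this subgroup acts freely on an open set $U\subset V_0$ whose complement has codimension at least two. The map $U\to\Spec C_0$ is \'etale. So the thickening $U_k\subset\Spec(\cB/\tau^k\cB)$ of $U$ has a unique retraction $U_k\to U$ over $\Spec C_0$.

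The ring $\cB/\tau^k\cB$ is an iterated extension of copies of $B$, so it is $S_2$. Taking global sections we get homomorphisms $B\to\cB/\tau^k\cB$. By uniqueness they are compatible, graded and equivariant. In each degree they stabilize, and they give a $C_0$-linear section $B\to\cB$. Thus $\cB=B[\tau]$. Since $C$ is integral over $C_0$, it maps into $B$ as in case (1).

\emph{Cases} (3) \emph{and} (4). The map $C[\tau]\to\cB$ is injective and finite, because it is so modulo $\tau$. Let $\mathcal S\subset C[\tau]$ be the set of polynomials whose constant term is a non-zero-divisor. By Lemma~\ref{image}(d) its elements are non-zero-divisors modulo $\tau$, hence also in $\cB$. The element $\tau$ lies in the Jacobson radical of $\mathcal S^{-1}C[\tau]$, and $\mathcal S^{-1}C[\tau]\to\mathcal S^{-1}\cB$ is an isomorphism modulo $\tau$. By Nakayama's lemma $\cB$ is birational over $C[\tau]$. Hence $C[\tau]\subset\cB\subset\bar B[\tau]$, equivariantly.

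In case (3) we have $\bar B=B$, and comparing Hilbert functions gives $\cB=B[\tau]$. In case (4), if the equation of $V_0$ contains no pure power of $x_i$, then $a_i\le c<b$ by Lemma~\ref{image}(b). So $\cB=B[\tau]$ by Proposition~\ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{general}]
We first show that $b=c$. Suppose $b>c$, and take a section as in Lemma~\ref{section}. The image of $x_i$ is the class of a semi-invariant $z_i'\in z_i+t\,I(a_i-b)$. These classes and $\tau$ generate $\cB$, so $I_{z',b}=I_{z,b}$. As the section is $C$-linear, $h_j$ and $F_j(z')$ have the same class in $\cB_{d_j}$. By Lemma~\ref{flat},
$$h_j-F_j(z')\in tA\cap I(>d_j)=t\,I(>d_j-b).$$
The last ideal is generated by finitely many monomials in $z',t$ which are divisible by $t$ and have weight greater than $d_j$. So $(z',b')$ is admissible for $b'$ slightly less than $b$. This contradicts minimality.

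Next we show that $I(i)=\fa(i)$ for all $i$. By Lemma~\ref{flat} it suffices to prove $v(z_i)\ge a_i$ for each of our valuations $v$. Suppose that $\mu=\min_i v(z_i)/a_i<1$, and let $i$ attain the minimum. Note that $\mu>0$, and that $v\ge\mu d$ on $I(d)$ for every $d$. Choose $k$ with $x_i^k\in C$, and $h\in\fa(ka_i)$ with $\rho(h)=x_i^k$. The class of $z_i^k-h$ in $\cB_{ka_i}$ is divisible by $\tau$, so
$$z_i^k\in\fa(ka_i)+t\,I(ka_i-c)+I(>ka_i).$$
On each of the three summands $v$ is greater than $\mu ka_i=v(z_i^k)$. This is a contradiction.

Now embed $\tilde V$ in $\C^{N+1}$ by $(z,t)$. Its tangent cone for the weights $(\sigma,c)$ is $\Spec\cB$. It is reduced, and all the coordinates are non-zero-divisors on it, by Lemma~\ref{flat} and the corresponding property of $B$. If $y$ is an equation of $Y$ at a generic point of $E'$, then $(t/y)_{|V}$ has character $\chi$ and order $c$. So $(\sigma,c)$ is a lattice vector by (W3), and it is primitive because $\sigma$ is. By \eqref{proj}, $f$ is the $(\sigma,c)$-blow-up. Condition \eqref{adm} for the triples $(0,g,\wt g)$ says that the equations of $V$ lift with the same weights.

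Finally, suppose that $Y$ is only $\Q$-Cartier, and Cartier at the generic points of $E'$. Then Lemma~\ref{image}(a) holds for all large and sufficiently divisible $e$, and (c) and (d) hold with the same proofs. Consecutive values of $e$ were used only in Lemma~\ref{image}(b) and in cases (1) and (4). This proves the last sentence of Theorem~\ref{general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $F=z_1^7+\dots+z_{n-1}^7$ and
$$Z=\bigl((x^2+t^3)^2+t^7+F=0\bigr)\subset\C^{n+1},\qquad W=Z\cap(t=0)=(x^4+F=0).$$
Both have an isolated singularity at the origin, and $W$ is Cartier in $Z$. As $n\ge4$, the germ $Z$ is factorial \cite[XI 3.14]{SGA2}.

Embed $Z$ in $\C^{n+2}$ by adding $y=x^2+t^3$, and give $x,y,z_i,t$ the weights $3,7,2,2$. The tangent cone is the complete intersection
$$x^2+t^3=y^2+t^7+F=0.$$
It is integral, because $t^7+F$ is not a square in the function field of $(x^2+t^3=0)$. Let $f:X\to Z$ be the weighted blow-up. Its exceptional divisor $E$ is irreducible. The functions $z_i$ and $t$ have no common zero on the punctured cone, so $2E$ is Cartier. Since $Z$ is factorial, $X$ is $\Q$-factorial. The proper transform $Y=f^*W-2E$ is Cartier and $f$-ample.

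In the description of Section~\ref{s_weighted}, $Y$ is the quotient by $\C^*$ of
$$\{uy=x^2,\ \ y^2+F=0,\ \ z\ne0\}.$$
This complete intersection is singular only along $x=y=u=0$, which has codimension two. So $Y$ is normal. It is also finite over the ordinary blow-up of $\C^{n-1}_z$ at the origin. The $(7,4,\dots,4)$-blow-up of the weighted homogeneous hypersurface $W$ has the same two properties and the same function field. So it is equal to $Y$, and $(\star)$ and (Cov) hold. Comparing the orders of $z_1$ we find $E_{|Y}=2E'$, so (Tr) fails.

Suppose that $f$ is a weighted blow-up for some presentation of $Z$ as a hyperquotient singularity. The punctured germ $Z\setminus P$ is smooth and simply connected, and the group acts freely in codimension one, so the group is trivial. Thus $X$ is the proper transform of $Z$ in a toric modification of $\C^{n+1}$, for some coordinates $\zeta_0,\dots,\zeta_n$. Each $\zeta_i$ has a non-zero linear part in $x,z,t$. Hence $\ord_E\zeta_i\le3$, and the initial form of $\zeta_i$ does not involve $y$.

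The field $\C(E)$ is generated by the restrictions of those Laurent monomials in the $\zeta_i$ which are regular at the generic point of $E$. Each such restriction is zero or a Laurent monomial in the initial forms. So $\C(E)$ would be fixed by the involution $y\mapsto-y$. But this involution changes the sign of $y/(xz_1^2)\in\C(E)$.
\end{proof}

\begin{remark}
The last argument does not use the assumption on the tangent cone in Definition~\ref{wbu}. Moreover, in this example $V_0$ is normal and $Y$ has quotient singularities. So (Tr) cannot be dropped from Theorem~\ref{general}(3), and smoothness in codimension two cannot be replaced by log terminality in Theorem~\ref{general}(2).
\end{remark}

\section{Application to MMP with scaling}

\begin{proof}[Proof of Theorem~\ref{MMP}]
Let $X=X_n\supset\dots\supset X_3$ be the successive intersections of general members of $|L|$, and put $Z_k=f(X_k)$. We use Theorems 1.1 and 1.2.A of \cite{AT}. They say that each $X_k$ is terminal, that $f_k:X_k\to Z_k$ is a contraction onto a normal variety with $-K_{X_k}$ relatively ample, and that the exceptional locus $E_3$ of $f_3$ is an irreducible $\Q$-Cartier divisor. It follows that $Z_3$ is terminal. By \cite{Re87} its index one cover $V$ is a hypersurface singularity, on which $\Z_m$ acts freely outside the origin.

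\smallskip
\emph{A presentation of $f_3$.} Filter $\cO_V$ by the order of semi-invariants along $E_3$, and let $B$ be the graded ring. It is reduced, and it is finitely generated because $-E_3$ is ample. Since $E_3$ is irreducible, its non-zero homogeneous semi-invariants are non-zero-divisors. Choose semi-invariants $x_1,\dots,x_N\in\cO_V$ whose initial forms generate $B$, and put $a_i=\ord_{E_3}x_i$. They embed $V$ in $\C^N$, and the filtration is the weighted one. The vector $\sigma=(a_i)$ is a primitive lattice vector, because $\ord_{E_3}$ has value group $\Z$ on invariants. So $f_3$ is the $\sigma$-blow-up. This step is well known; compare \cite{Kaw12} and \cite[Section 3]{CCC}. By (W2), every presentation has the same tangent cone $V_0=\Spec B$.

\smallskip
\emph{The cone $V_0$ is $S_2$.} Let $\chi$ be a character and $i$ a number in the corresponding class modulo $\Z$. Let $\cF_{\chi,i}$ be the sheaf on $X_3$ of semi-invariants with character $\chi$ and divisor at least $iE_3$. It is the sheaf of a $\Q$-Cartier Weil divisor numerically equivalent to $-iE_3$, so it is Cohen--Macaulay \cite[Corollary 5.25]{KM}. The quotients $\cQ_{\chi,i}=\cF_{\chi,i}/\cF_{\chi,i+1}$ are therefore Cohen--Macaulay of dimension two. Their sum is the direct image of $\cO_{V_0\setminus0}$ on $E_3$. Hence $V_0\setminus0$ is Cohen--Macaulay.

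For $i\ge0$, Kawamata--Viehweg vanishing gives $H^1(\cF_{\chi,i+1})=0$, so every section of $\cQ_{\chi,i}$ comes from $B$. For $i<0$ there are no non-zero sections, since functions on $V_0\setminus0$ are integral over $B$. Thus $B=H^0(V_0\setminus0,\cO)$, and $V_0$ is $S_2$.

\smallskip
\emph{Induction.} Assume that $f_{k-1}$ is a weighted blow-up of $Z_{k-1}=V_{k-1}/\Z_m$, with irreducible exceptional divisor $E_{k-1}$ and with $S_2$ tangent cone. Assume also that $V_{k-1}$ has embedding dimension at most $k$, and that the action on it is free in codimension two. We have proved this for $k=4$.

Since $f$ is extremal, $L\sim_\Q-cE$ over the germ $Z$. So $Z_{k-1}$ is $\Q$-Cartier in $Z_k$, and $f_k^*Z_{k-1}=X_{k-1}+cE_{|X_k}$. Proposition~\ref{cover} gives $Z_k=V_k/\Z_m$, with $V_{k-1}$ a Cartier divisor in $V_k$. Hence $V_k$ has embedding dimension at most $k+1$, and the action on it is free in codimension two.

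Terminal varieties are smooth in codimension two, so Theorem~\ref{general}(2) lifts the weights and the equations to $f_k$. The new tangent cone contains the old one as a Cartier divisor, so it is $S_2$ \cite[5.12.2]{EGA}. Since (Tr) is necessary for lifting, the exceptional divisor $E_k$ restricts to $E_{k-1}$. Each component of $E_k$ meets the ample divisor $X_{k-1}$, so $E_k$ is irreducible. This completes the induction.

Finally, the equalities $E_{k|X_{k-1}}=E_{k-1}$ give $E_{|X_k}=E_k$ for all $k$. So the weight added at each step is $c$.
\end{proof}

\end{document}
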